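\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title[Cofiniteness near a prime]{Cofiniteness near a prime and associated primes of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a regular local ring $R$ and $M$ a finitely generated $R$-module. Marley and Vassilev found four conditions of small dimension under which each $\ext^i_R(R/I,H^j_I(M))$ has finitely many associated primes and $H^j_I(M)$ is cofinite at almost all primes. We give a short proof of their theorem from textbook facts. It does not use the finiteness theorems of Faltings, Huneke--Sharp or Lyubeznik, or the Hartshorne--Lichtenbaum theorem. The proof also shows that their hypothesis that $R$ be unramified is unnecessary.
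\end{abstract}

\maketitle

\section{Introduction}

Fix an ideal $I$ of a local ring $R$ and a finitely generated $R$-module $M$. The modules $H^j_I(M)$ are seldom finitely generated, and two weaker properties have been much studied. One is finiteness of the set of associated primes. The other is Hartshorne's cofiniteness \cite{Ha}: a module $N$ is \emph{$I$-cofinite} if it is $I$-torsion and every $\ext^i_R(R/I,N)$ is finitely generated. Both can fail \cite{Ha}, \cite{Kz}. The first holds for $H^j_I(R)$ when $R$ is an unramified regular local ring, by theorems of Huneke--Sharp \cite{HS} and Lyubeznik \cite{L1}, \cite{L2}, but Ma \cite{Ma} has shown that it can fail in the ramified case. In small dimension, Marley and Vassilev proved the following \cite[Theorem 1.1]{MV}.

\begin{thm}\label{MV}
Let $I$ be an ideal of a regular local ring $R$, and let $M$ be a finitely generated $R$-module with $\dim M=n$. Assume that at least one of these holds:
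\begin{enumerate}[(a)]
\item $n\le 3$;
\item $\dim R\le 4$;
\item $\dim M/IM\le 2$ and $M$ is $S_{n-3}$;
\item $R$ is unramified, $\dim R/I\le 3$, and $M$ is faithful and $S_{n-3}$.
\end{enumerate}
Then $\ass_R\ext^i_R(R/I,H^j_I(M))$ is finite for all $i,j$. Moreover, for all $p$ outside a finite set of primes, every $H^j_I(M)_p$ is $I_p$-cofinite.
\end{thm}

Their proof takes the four cases separately, and splits three of them further according to the components of $I$ or $M$. It uses Faltings' finiteness theorem, the Hartshorne--Lichtenbaum vanishing theorem, a theorem of Marley \cite{Mar} on supports, countable prime avoidance, and, for (d), the theorems of Huneke--Sharp and Lyubeznik. Bahmanpour and Naghipour \cite{BN} later treated all $M$ when $\dim R/I\le2$. Sedghi, Bahmanpour and Naghipour \cite{SBN} returned to (b), and to (d) for $M=R$ containing a field; the latter still rests on \cite{HS} and \cite{L1}.

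We use none of these results. In section 3 we obtain Theorem \ref{MV} as a special case of the next statement.

\begin{thm}\label{main}
Let $I$ be an ideal of a $d$-dimensional local ring $R$, and let $M$ be a finitely generated $R$-module. The conclusions of Theorem \ref{MV} hold if either
\begin{enumerate}[(i)]
\item $\dim M/IM\le 2$, or
\item $R$ is regular, $\dim R/I\le 3$, and $H^j_I(M)=0$ for $0<j<d-3$.
\end{enumerate}
\end{thm}

Part (i) is essentially known from \cite{BN}. Part (ii) allows ramified rings, and in that generality it is new as far as we know.

As in \cite[\S2]{MV}, the goal is to prove cofiniteness on an open set with finite complement. We do so by working near one prime $P$ with $\dim R/P\ge2$ at a time. Localized at $P$, the support of $M/IM$ is then at most a point or a curve. For a point, a short induction suffices. It combines a criterion of Melkersson \cite[Corollary 3.4]{Me} with the choice of an element avoiding attached primes, a device also found in \cite{BN}; see \cite{AB} for related generic statements. For a curve, the key observation is that a curve in a complete regular local ring lifts to a local complete intersection in a finite free extension (Lemma \ref{lift}). The vanishing we need then comes from counting equations, and so it holds on a whole neighborhood of $P$. The lemma begins by presenting a normalization as a quotient of a regular ring with extra variables, a step that also occurs in Scheffelin's proof of the second vanishing theorem \cite[\S5]{Sc}.

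All rings are commutative and Noetherian, and the zero module has dimension $-1$. We refer to \cite{Mat} for commutative algebra and to \cite{BS} for local cohomology. In particular, $H^j_I$ depends only on $\sqrt I$, commutes with flat base change, and vanishes when $j$ exceeds the number of generators of $I$. We also use two standard facts: the normalization of a complete local domain is module-finite \cite[Theorem 4.3.4]{SH}, and a flat ring map of finite type induces an open map on spectra \cite[2.4.6]{EGA}.

\section{Preliminary Results}

We say that a statement holds \emph{near} a prime $P$ if it holds after inverting some element outside $P$. All our statements survive further localization, so finitely many of them can be arranged at once. This is enough, since only finitely many $H^j_I$ are nonzero.

Finitely generated $I$-torsion modules are $I$-cofinite, and if two terms of a short exact sequence are $I$-cofinite then so is the third. We need three more elementary facts, of which the first is Melkersson's criterion.

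\begin{lem}\label{basic}
Let $I$ be an ideal of a ring $R$, let $N$ be an $I$-torsion module, and let $M$ be a finitely generated module.
\begin{enumerate}[(a)]
\item If $y\in I$ and both $(0:_Ny)$ and $N/yN$ are $I$-cofinite, then so is $N$.
\item If $N$ is a submodule of an $I$-cofinite module and $N_P$ is finitely generated over $R_P$, then $N$ is finitely generated near $P$.
\item If $H^j_I(M)=0$ for all $j\ne c$, then $H^c_I(M)$ is $I$-cofinite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Factor multiplication by $y$ as $N\twoheadrightarrow yN\hookrightarrow N$. By hypothesis, each of the two induced maps on $\ext^i_R(R/I,-)$ has finitely generated kernel. Their composite is zero, so $\ext^i_R(R/I,N)$ is finitely generated.

(b) Let $N\subseteq C$ with $C$ cofinite, and choose a finitely generated $N_0\subseteq N$ with $(N_0)_P=N_P$. As $C/N_0$ is cofinite, $\Hom_R(R/I,N/N_0)$ is finitely generated. It vanishes at $P$, hence near $P$. Since $N/N_0$ is $I$-torsion, $N=N_0$ near $P$.

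(c) Let $E^\bullet$ be an injective resolution of $M$. Then $\Gamma_I(E^\bullet)$ is a complex of injectives with cohomology only in degree $c$, and $\Hom_R(R/I,\Gamma_I(E^\bullet))=\Hom_R(R/I,E^\bullet)$. Hence $\ext^i_R(R/I,H^c_I(M))\cong\ext^{i+c}_R(R/I,M)$.
\end{proof}

\begin{df}
For a finitely generated $R$-module $M$, let $U(I,M)$ be the set of primes near which every $H^j_I(M)$ is $I$-cofinite.
\end{df}

This set is open by definition; it is the complement of the closed set defined by the ideal $D(I,M)$ of \cite{MV}. Replacing $M$ by $M/\Gamma_I(M)$ changes only the finitely generated module $H^0_I(M)$, so it does not change $U(I,M)$. The aim of this section is to prove:

\begin{thm}\label{open}
Assume (i) or (ii) of Theorem \ref{main}, with $R$ complete in case (ii). Then $U(I,M)$ contains every prime $P$ with $\dim R/P\ge2$.
\end{thm}

We start with the case of a point.

\begin{prop}\label{point}
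Let $R$ be any ring and $M$ a finitely generated $R$-module. If $(M/IM)_P$ has finite length, then $P\in U(I,M)$.
\end{prop}

\begin{proof}
We use induction on $\dim M_P$, and may assume that $\Gamma_I(M)=0$. Put $N^j=H^j_I(M)$. If $(M/IM)_P=0$, then all $N^j$ vanish near $P$. Otherwise $(I+\ann M)R_P$ is primary to $PR_P$, so
$$L=\bigoplus_j (N^j)_P\cong\bigoplus_j H^j_{PR_P}(M_P)$$
is an Artinian $R_P$-module. It has finitely many attached primes \cite[\S7.2]{BS}. They contain $\ann M$, so the nonmaximal ones do not contain $I$. Choose $y\in I$ outside these nonmaximal primes and outside the associated primes of $M$. An attached prime of $L/yL$ is an attached prime of $L$ containing $y$, hence is maximal. Thus $L/yL$ has finite length.

Since $y$ is a nonzerodivisor on $M$, we have $\dim (M/yM)_P<\dim M_P$ and exact sequences
$$0\to N^j/yN^j\to H^j_I(M/yM)\to (0:_{N^{j+1}}y)\to 0 .$$
By induction the middle terms are cofinite near $P$. By Lemma \ref{basic}(b) the left terms are finitely generated near $P$. So the left and right terms are all cofinite near $P$, and by Lemma \ref{basic}(a) so is every $N^{j+1}$. Finally, $N^0=0$.
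\end{proof}

For the case of a curve we use the following construction.

\begin{lem}\label{lift}
Let $R$ be a complete regular local ring, and let $q\subset P$ be primes of heights $h-1$ and $h$. There is an $R$-algebra $R'$, free of finite rank as an $R$-module, with primes $q'\subset P'$ lying over $q\subset P$, such that $q'R'_{P'}$ is generated by $h-1$ elements.
\end{lem}

\begin{proof}
The normalization of $R/q$ is module-finite, so it can be written as $S/K$ with $S=R[T_1,\dots,T_m]$. Let $W\supset K$ be a prime of $S$ lying over $P$. Then $S_W$ is regular of dimension at most $h+m$. Its quotient $S_W/KS_W$ is normal of dimension one, hence regular. By \cite[Theorem 14.2]{Mat}, there are $g_1,\dots,g_{m+h-1}\in K$ that generate $KS_W$.

For $1\le i\le m$, integrality gives a monic polynomial $G_i(T_i)\in R[T_i]\cap K$. Choose $e\ge2$ larger than the total degree of every $g_i$, and put
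$$F_i=G_i(T_i)^e+g_i,\qquad R'=S/(F_1,\dots,F_m).$$
Each $F_i$ is a power $T_i^{e_i}$ plus terms of lower total degree. These leading forms are a regular sequence, so the monomials $T^\alpha$ with $\alpha_i<e_i$ for all $i$ are an $R$-basis of $R'$. Also $F_i\equiv g_i \pmod{K^2}$, so by Nakayama's lemma $KS_W$ is generated by $F_1,\dots,F_m,g_{m+1},\dots,g_{m+h-1}$. Take $q'=KR'$ and $P'=WR'$.
\end{proof}

To illustrate, the ideal of the curve $(t^3,t^4,t^5)$ in $R=k[[x,y,z]]$ needs three generators, but the prime $(y-T^4,z-T^5)$ of $R[T]/(T^3-x)$ lies over it.

\begin{prop}\label{curve}
Let $R$ be a complete regular local ring and $P$ a prime of height $h$ with $\dim R_P/IR_P=1$. For any $R$-module $M$, the module $H=\bigoplus_{j\ge h}H^j_I(M)$ vanishes near $P$.
\end{prop}

\begin{proof}
The primes between $I$ and $P$ are $P$ itself and finitely many minimal primes $q_1,\dots,q_r$ of $I$, each of height $h-1$. Near $q_i$, the ideal $I$ has the same radical as an ideal with $h-1$ generators. Hence $H_{x_i}=0$ for some $x_i\notin q_i$. So $H$ is $J$-torsion, where $J=I+(x_1,\dots,x_r)$, and $J$ lies in no $q_i$.

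Apply Lemma \ref{lift} to $q_1\subset P$, and put $M'=M\otimes_RR'$. By incomparability, the primes between $IR'$ and $P'$ are $P'$ itself and finitely many pairwise incomparable primes $q'_1=q',q'_2,\dots,q'_s$, each lying over some $q_i$. Choose $a\in q'$ outside $q'_2,\dots,q'_s$. The following hold in $R'_{P'}$, and therefore near $P'$:
\begin{enumerate}
\item $IR'+aR'$ has radical $q'$, which is generated by $h-1$ elements;
\item $a\in\sqrt{JR'}$, because no $q'_k$ contains $J$.
\end{enumerate}
For $j\ge h$, consider the exact sequence \cite[8.1.2]{BS}
$$H^j_{IR'+aR'}(M')\to H^j_{IR'}(M')\to H^j_{IR'}(M')_a .$$
The middle term is $H^j_I(M)\otimes_RR'$, which is $JR'$-torsion. Near $P'$, the left term vanishes by (1) and the right term vanishes by (2). Thus $(H\otimes_RR')_g=0$ for some $g\notin P'$.

If $Q'$ is a prime of $R'$ with $g\notin Q'$ and $Q=Q'\cap R$, then $H_Q=0$, since $R_Q\to R'_{Q'}$ is faithfully flat. As $R'$ is finite and flat over $R$, these primes $Q$ form an open neighborhood of $P$.
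\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Let $\dim R/P\ge2$. If $(M/IM)_P$ has finite length, Proposition \ref{point} applies, and this is always so in case (i). Otherwise we are in case (ii) with $\dim R_P/IR_P\ge1$. Since $\dim R/I\le3$, this forces $\dim R_P/IR_P=1$ and $\dim R/P=2$, so $\hgt P=d-2$.

We may assume that $\Gamma_I(M)=0$. Then $H^j_I(M)=0$ for $j<d-3$ by hypothesis, and $H^j_I(M)=0$ near $P$ for $j>d-3$ by Proposition \ref{curve}. Lemma \ref{basic}(c) gives $P\in U(I,M)$.
\end{proof}

\section{Cofiniteness and Associated Primes}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Put $E=\ext^i_R(R/I,H^j_I(M))$. We first reduce to the case that $R$ is complete. The hypotheses pass to $\hat R$, and $E\otimes_R\hat R$ is the corresponding module over $\hat R$. If $p\in\ass_RE$, then $\hat R/p\hat R$ embeds in $E\otimes_R\hat R$, so $p$ is the contraction of an associated prime of $E\otimes_R\hat R$. Every prime $p$ of $R$ lies under a prime $Q$ of $\hat R$, and if $(E\otimes_R\hat R)_Q$ is finitely generated then so is $E_p$, by faithful flatness. Hence both conclusions descend from $\hat R$ to $R$.

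Now let $Z$ be the complement of $U(I,M)$. It is closed, and by Theorem \ref{open} it has dimension at most one. Since $R$ is local, $Z$ is finite. Every $H^j_I(M)_p$ is $I_p$-cofinite for $p\notin Z$, which is the second conclusion. By quasi-compactness, $U(I,M)$ is covered by finitely many sets $\operatorname{Spec}R_x$ such that $E_x$ is a finitely generated $R_x$-module. Each of them contains only finitely many associated primes of $E$. The remaining associated primes lie in $Z$, so $\ass_RE$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MV}]
We may assume that $I$ is proper, and we put $d=\dim R$. The conclusions are unaffected by replacing $M$ with $\overline M=M/\Gamma_I(M)$.

In case (a), $I$ contains a nonzerodivisor on $\overline M$, so $\overline M$ satisfies (i). In case (b), either $I=0$ and $\overline M=0$, or $\dim R/I\le3$ and (ii) holds because there is no $j$ with $0<j<d-3$. Case (c) is contained in (i). In case (d) we have $n=d$, and each prime $p\supseteq I$ has $\dim M_p=\hgt p\ge d-3$. By $S_{d-3}$, each such $p$ has $\depth M_p\ge d-3$. Thus $H^j_I(M)=0$ for $j<d-3$, and (ii) holds.
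\end{proof}

We close with two remarks on the scope of the argument.

\begin{rmk}
The proof of (c) did not use Serre's condition, and the proof of (d) did not use that $R$ is unramified. In particular, if $R$ is any regular local ring and $\dim R/I\le3$, then
$$\ass_RH^j_I(R)=\ass_R\Hom_R(R/I,H^j_I(R))$$
is finite for all $j$. For unramified $R$, one could replace Lemma \ref{lift} and the proof of Proposition \ref{curve} by the Hartshorne--Lichtenbaum theorem together with \cite{HS}, \cite{L1} and \cite{L2}, which is the route taken in \cite{MV}. By \cite{Ma}, the latter finiteness theorems do not extend to ramified rings.
\end{rmk}

\begin{rmk}
In \cite{MV}, case (b) is also considered for a four-dimensional local UFD, and this follows just as quickly. Let $I\ne0$ and $\dim R/P\ge2$, so that $\hgt P\le2$. If $(R/I)_P$ has finite length, Proposition \ref{point} applies. If not, the minimal primes of $I$ inside $P$ have height one, so $\sqrt I$ is principal near $P$, and Lemma \ref{basic}(c) applies near $P$ to $\overline M$ with $c=1$. Either way $P\in U(I,M)$, and the second paragraph of the proof of Theorem \ref{main} gives both conclusions.
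\end{rmk}

\end{document}
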